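\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}

\newcommand\R{{\mathbf{R}}}
\newcommand\Z{{\mathbf{Z}}}
\newcommand\Q{{\mathbf{Q}}}
\newcommand\T{{\mathbf{T}}}
\renewcommand\P{{\mathbf{P}}}
\newcommand\E{{\mathbf{E}}}
\newcommand\Bp{{\mathbf p}}
\newcommand\CP{{\mathcal P}}
\newcommand\CN{{\mathcal N}}
\newcommand\bias{{\operatorname{bias}}}
\newcommand\ep{\epsilon}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Inverse Littlewood-Offord problem beyond the polynomial range]{The inverse Littlewood-Offord problem for quadratic forms beyond the polynomial range}
\author{Claude}
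\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a quadratic form in $n$ independent random variables falls into a small ball with probability $\rho$, where $\exp(-n^{1-\ep})\le\rho\le 1/n$. We show that, after a few indices are deleted, its off-diagonal coefficients are close to the sum of a matrix of low rank and a matrix with entries in a single generalized arithmetic progression of size $\rho^{-O_\ep(1)}$. Both ranks are $O(\log(1/\rho)/(\ep\log n))$, and the order of this bound is best possible. At the cost of a power of $\log n$, the description holds for every $\rho$ and no index has to be deleted.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Littlewood-Offord problem for linear forms}
Let $x_1,\dots,x_n$ be iid copies of a real random variable $\xi$, and let $a_1,\dots,a_n\in\R^d$. How likely can the sum $\sum_i a_ix_i$ be to land in a given ball of radius $\beta$? For random signs and real coefficients with $|a_i|\ge\beta$, the work of Littlewood and Offord \cite{LO} and Erd\H{o}s \cite{E} bounds this probability by $O(n^{-1/2})$.

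Tao and Vu \cite{TV} asked instead what a large probability says about the coefficients. The answer involves sets of the form
$$Q=\{k_1g_1+\dots+k_rg_r : k_s\in\Z,\ |k_s|\le K_s\},$$
called symmetric \emph{generalized arithmetic progressions} (GAPs) of \emph{rank} $r$. Nguyen and Vu \cite{NgV} obtained the optimal statement in the polynomial range. If the probability is $\rho\ge n^{-B}$, with $B$ and $\ep$ fixed, then all but $n^\ep$ of the $a_i$ lie within $\beta$ of a GAP of bounded rank and of size $O(1+\rho^{-1}n^{-\ep/2})$.

Such results need $\xi$ to be non-degenerate. We use the following assumption, which every non-constant $\xi$ satisfies.

\begin{condition}\label{cond}
For some $c_1,c_2>0$, two independent copies $\xi,\xi'$ satisfy $\P(|\xi-\xi'|\ge c_1)\ge c_2$.
\end{condition}

\subsection{The Littlewood-Offord problem for quadratic forms}
For a symmetric $n\times n$ matrix $A=(a_{ij})$ with entries in $\R^d$ and for $\beta\ge0$, put
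$$\rho_{\beta,\xi}(A):=\sup_{a,b_1,\dots,b_n\in\R^d}\P\Big(\big\|\sum_{i,j}a_{ij}x_ix_j+\sum_ib_ix_i-a\big\|_2\le\beta\Big).$$
The forward problem goes back to \cite{RS,CTV,C}. For point probabilities it was settled by Kwan and Sauermann \cite{KS2}, and in every degree by Grebennikov \cite{G}. Our starting point is the inverse theorem of Nguyen.

\begin{theorem}[Nguyen \cite{Ng2}]\label{thm:old}
Fix $B>0$, $0<\ep<1$ and a non-constant $\xi$, and let $\rho_{\beta,\xi}(A)\ge n^{-B}$. Then one can select $O(1)$ rows of $A$ and an integer $k\ne0$ with the following property. For all but $2n^\ep$ indices $i$, there is a vector $\mathbf v$, equal to $k$ times row $i$ plus an integer combination of the selected rows, such that
$$\P\big(\|\mathbf z\cdot\mathbf v\|_2\le\beta n^{O(1)}\big)\ge n^{-O(1)}.$$
Here $k$ and the other coefficients have size $n^{O(1)}$, and the coordinates of $\mathbf z$ are independent, each being $0$ or a copy of $\xi-\xi'$ with probability $1/2$.
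\end{theorem}

This gives a separate progression for each row. The examples of \cite{Ng2} suggest the following more rigid structure.

\begin{definition}
Let $I\subset[n]$. An array $(q_{ij})$, indexed by distinct $i,j\in I$, is \emph{$r$-structured} if
\begin{equation}\label{eq:structure}
q_{ij}=\sum_{s\le r}z_{ijs}g_s+\sum_{s\le r}(k_{is}b_{sj}+k_{js}b_{si}),
\end{equation}
where $g_s,b_{sj}\in\R^d$, and $z_{ijs}=z_{jis}$ and $k_{is}$ are integers of absolute value at most $n$. We say that $A$ is \emph{$(r,\delta)$-structured on $I$} if there is such an array with $\|a_{ij}-q_{ij}\|_2\le\delta$ for all distinct $i,j\in I$.
\end{definition}

The first sum in \eqref{eq:structure} lies in one GAP of rank at most $r$ and size at most $(2n+1)^r$. The second is the algebraic part. The diagonal has to be left out, because it has no effect when $\xi=\pm1$.

\begin{example}\label{ex:converse}
Let $\xi$ be a random sign, let $n\ge5$, and let $A$ be $(r,\beta/n^2)$-structured on $[n]$. The integers $\sum_{i\ne j}z_{ijs}x_ix_j$ and $\sum_ik_{is}x_i$, for $s\le r$, jointly take at most $((2n^3+1)(2n^2+1))^r\le n^{6r}$ values. Once they are fixed, the quadratic form is within $\beta$ of an affine function of $x$. Hence $\rho_{\beta,\xi}(A)\ge n^{-6r}$.
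\end{example}

Our main theorem is a converse to this example in which $B$ and $\ep$ may depend on $n$.

\begin{theorem}[Inverse theorem for quadratic forms]\label{thm:main}
Let $\xi$ satisfy Condition \ref{cond}. There is a constant $C=C(d,c_1,c_2)$ such that the following holds for all $n\ge C$, $\beta\ge0$, $B\ge1$ and $(\log n)^{-0.99}\le\ep\le1$. If
$$\rho_{\beta,\xi}(A)\ge n^{-B},$$
then $A$ is $(r,\beta/n^2)$-structured on a set $I$ of size at least $n-Bn^\ep$, with
$$r\le CB/\ep.$$
For smaller $\ep$ with $n^\ep\ge\log^{14}n$, the same holds with $r\le C(B/\ep)(\log\log n)^C$.
\end{theorem}

For fixed $\ep$ the theorem covers all $\exp(-n^{1-\ep})\le\rho\le1/n$, with $o(n)$ exceptional indices and a GAP of size $\rho^{-O(1/\ep)}$. The approximation error is $\beta/n^2$, in place of the $\beta n^{O(1)}$ of Theorem \ref{thm:old}, and so Example \ref{ex:converse} applies to the conclusion at the original radius. The bound on $r$ is sharp in both parameters.

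\begin{example}\label{ex:sharp}
Let $\xi$ be a random sign, $d=1$ and $\beta=0$. Let $n$ be large, $(\log n)^{-0.99}\le\ep\le1/2$ and $1\le B\le\ep n^{1-\ep}/10$. Put $m=\lceil4n^\ep\rceil$ and $R=\lfloor B\log n/\log(m+1)\rfloor$, so that $B/(4\ep)\le R\le B/\ep$. Take $Rm$ disjoint pairs of indices, in $R$ groups of $m$. Let $a_{ij}=\alpha_s$ if $\{i,j\}$ is a pair of group $s$, and $a_{ij}=0$ otherwise, where $\alpha_1,\dots,\alpha_R$ are linearly independent over $\Q$. The form takes at most $(m+1)^R\le n^B$ values, so $\rho_{0,\xi}(A)\ge n^{-B}$.

Suppose that $A$ is $(r,0)$-structured on a set $I$ that misses at most $Bn^\ep\le Rm/2$ indices. Apply to \eqref{eq:structure} a $\Q$-linear map $\R\to\Q$ that kills every $g_s$ and at most $r$ of the $\alpha_s$. The result agrees off the diagonal with a matrix of rank at most $2r$. It also has a nonsingular submatrix of order at least $Rm/2-rm$ that avoids the diagonal. Hence $r\ge R/4\ge B/(16\ep)$.
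\end{example}

The exceptional indices can be absorbed into the algebraic part. This gives a statement with no hypothesis on the size of $\rho$.

\begin{theorem}\label{thm:all}
Let $\xi$ satisfy Condition \ref{cond}, let $n\ge C(d,c_1,c_2)$, and let $\rho=\rho_{\beta,\xi}(A)>0$. Then $A$ is $(r,\beta/n^2)$-structured on all of $[n]$, with $r\le2\log(n/\rho)\log^{13}n$.
\end{theorem}

By Example \ref{ex:converse}, for random signs the least such $r$ therefore determines $\log(n/\rho)$ up to a power of $\log n$, for every $A$ and every $\beta$.

The closest earlier results are Theorem \ref{thm:old} and its discrete version \cite{Ng1}. The latter also has a variant with a structure common to all rows. That structure consists of rational rather than integer combinations, and each row keeps its own exceptional entries. The survey \cite[Section 11]{NgVs} asks for one genuine GAP with optimal parameters; see also \cite[Conjecture 1]{C} and \cite[Conjecture 3.6]{NO}. The algebraic side of the problem is studied in \cite{KS1,JKSW}, and a counterpart modulo a fixed prime in \cite{GK}. We know of no earlier description of the type \eqref{eq:structure} for super-polynomially small $\rho$.

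Two questions are left open. We do not determine the best exponent of $\rho^{-1}$ in the size of the GAP. We also do not know whether Theorem \ref{thm:all} holds with $r=O(\log(n/\rho))$, which would extend the theory from $\rho\ge\exp(-n/\log^{O(1)}n)$ to $\rho\ge e^{-cn}$.

The proof is self-contained. It is modelled on the theorem that the slice rank of a trilinear form over a finite field is linear in its analytic rank \cite{AKZ,CM}, with the Fourier variable as the third argument. We follow the plan of Lampert's proof \cite{La}. Lemma \ref{lem:bohr} corresponds to his choice of a subspace, which he credits to an observation of Moshkovitz and Zhu \cite{MZ1}. Lemma \ref{lem:kernel} is a metric version of a rank-halving argument of Haramaty and Shpilka \cite{HS}. To reach a setting where these ideas apply, we enlarge the variables by interpolation, as in Toom's multiplication algorithm \cite{To}; multiplication algorithms were used in a similar way for field extensions in \cite{CY,MZ2}. We then supply the missing diagonal by self-correction in the style of \cite{BLR}. The dissociation arguments follow \cite{TV}, and the Fourier comparisons follow Hal\'asz \cite{H}.

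\medskip
{\bf Notation.} Implied constants depend only on $d,c_1,c_2$, and $n$ is large in terms of these. We write $\T=\R/\Z$, $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ for the distance from $\theta$ to $\Z$. The Haar measure of $H\subset\T^d$ is $|H|$. A box such as $[0,m]^V$ consists of integer points, and $e_i$ is a coordinate vector. Vectors indexed by a subset are extended by zero, and $LS$ is the $L$-fold sumset of $S$. The characteristic function of $x$ is $\widehat x(\theta)=\E e(\theta\cdot x)$. The variable $\eta^{(\mu)}$ is $0$ with probability $1-\mu$ and a random sign otherwise.

\section{A covering argument and short progressions}

This section can be read on its own. Given a partition $\CP$ of a subset of $\Z^V$, let $S(\CP)$ be the set of differences $y-y'$ with $y,y'$ in the same class. This set is symmetric and contains $0$.

\begin{lemma}\label{lem:core}
Let $\CP$ partition a set containing $\{0,1\}^V$ into at most $e^k$ classes. Then there is a set $D\subset V$ with $|D|\le2k$ such that each $i\in V\setminus D$ has a vector $\Bp\in\{0,\pm1\}^D$ with $e_i-\Bp\in S(\CP)$.
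\end{lemma}

\begin{proof}
Take $D$ maximal such that $S(\CP)$ contains no nonzero vector of $\{0,\pm1\}^D$. The points of $\{0,1\}^D$ lie in different classes, so $2^{|D|}\le e^k$. Maximality gives $\Bp$.
\end{proof}

We call such a set $D$ a \emph{core}. With a larger box, one can do with fewer vectors and a common small denominator.

\begin{lemma}\label{lem:cover}
Let $m\ge2$ be an integer and $|V|\le m$. Let $\CP$ partition $[0,m^3]^V$ into at most $m^r$ classes. Then there are at most $\min(r,m)$ vectors $u_s\in[0,m]^V$, an integer $1\le q\le m^2$ and integers $|k_{is}|\le7m^4$ such that
$$qe_i-\sum_sk_{is}u_s\in7m^3S(\CP)\qquad\text{for all }i\in V.$$
\end{lemma}

\begin{proof}
If $r\ge m$, use the coordinate vectors. So let $r<m$, and put $S=S(\CP)$. Call a sequence $u_1,\dots,u_j\in[0,m]^V$ free if no nontrivial combination with coefficients in $[-m,m]$ lies in $S$. If the sequence is free and $j\le m$, then its $(m+1)^j$ combinations with coefficients in $[0,m]$ lie in different classes, so $j\le r$. Take a maximal free sequence, and put
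$$W=S+\Big\{\sum_sk_su_s:|k_s|\le m\Big\}.$$
By maximality, each $u\in[0,m]^V$ has an integer $1\le q(u)\le m$ with $q(u)u\in W$.

Put $q_i=q(e_i)$, and identify the group $\Gamma=\prod_i\Z/q_i\Z$ with $\prod_i[0,q_i-1]$. For some $q'$, the set $U=\{u\in\Gamma:q(u)=q'\}$ has size at least $|\Gamma|/m$. It generates a subgroup of index $q''\le m$. Each element of this subgroup is a sum of at most $3m$ elements of $U\cup-U$. Indeed, otherwise every third vertex of a long geodesic in the Cayley graph would give $m+1$ disjoint translates of $U$.

Apply this to $q''e_i$ and lift to $\Z^V$. We find that $q''e_i$ is a signed sum of at most $3m$ elements of $U$, plus $\sum_jz_jq_je_j$ with $|z_j|\le4m$. Hence $q'q''e_i\in(3m+4m^3)W\subset7m^3W$, and we take $q=q'q''$.
\end{proof}

\begin{corollary}\label{cor:gap}
Let $m\ge2$, and let $(v_i)$ be a family of at most $m$ vectors in $\Z^d$. Suppose that the sums $\sum_iz_iv_i$ with integers $0\le z_i\le m^3$ take at most $m^r$ values.
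\begin{enumerate}
\item[(a)] There are at most $\min(r,m)$ vectors $g_s\in\Z^d$ and an integer $q\ge1$ such that $qv_i=\sum_sk_{is}g_s$ for all $i$, with integers $|k_{is}|\le7m^4$.
\item[(b)] For $0<\sigma\le1$, the Bohr set $T_v(\sigma):=\{t\in\T^d:\|t\cdot v_i\|\le\sigma\text{ for all }i\}$ has measure at least $(\sigma/7m^5)^r$.
\end{enumerate}
\end{corollary}

\begin{proof}
For (a), partition the box according to the value of the sum and apply Lemma \ref{lem:cover}. For (b), averaging over translates of a cube shows that the set of $t$ with $\|t\cdot g_s\|\le\sigma/7m^5$ for all $s$ has measure at least $(\sigma/7m^5)^r$. The measure preserving map $t\mapsto qt$ sends this set into $T_v(\sigma)$.
\end{proof}

\section{A decoupling lemma and the passage to large variables}

In this section and the next we assume that $\rho_{1,\xi}(A)\ge n^{-B}$, where $B\ge1$, $n^\ep\ge\log^{14}n$ and $Bn^\ep<n$. We put
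$$\ell=n^{\ep/14}\ge\log n,\qquad N=n^{60},\qquad \Lambda=\frac{\log\log n}{\log\log\ell},\qquad\mu_0=\frac{c_2}4.$$

\begin{lemma}[Decoupling lemma]\label{lem:decouple}
There are $\gamma>0$ and a symmetric matrix $(a'_{ij})$ with entries in $\Z^d$ such that $\|a_{ij}-\gamma a'_{ij}\|_2\le n^{-2}$ for all $i,j$, and such that for every $U\subset[n]$,
$$\P\Big(\sum_{i\in U,\,j\notin U}a'_{ij}x_iy_j=0\Big)\ge n^{-O(B)},$$
where the $x_i,y_j$ are iid copies of $\eta^{(\mu_0)}$.
\end{lemma}

The proof is in Appendix \ref{app}. From now on $A=(a_{ij})$ denotes the integer matrix given by this lemma.

For $s\ge1$, let $\chi_s$ be the sum of two independent integer variables. The first has mass proportional to $e^{-|z|/s}$ at $z$. The second is the difference of two independent Poisson variables of mean $s^2/2$. Then
$$\widehat\chi_s(\theta)=\frac{\exp(-s^2(1-\cos2\pi\theta))}{1+\sin^2(\pi\theta)/\sinh^2(1/2s)},$$
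and we have
\begin{gather}
\exp(-60s^2\|\theta\|^2)\le\widehat\chi_s(\theta)\le\exp(-s^2\|\theta\|^2),\label{eq:gauss}\\
\P(\chi_s=z\pm1)\ge e^{-1/s}\,\P(\chi_s=z)\qquad(z\in\Z).\label{eq:shift}
\end{gather}

We will use the following \emph{comparison principle}. Let $x,x'$ be random integer vectors with $0\le\widehat x\le\widehat{x'}$. Then an integer linear function of iid copies of $x$ is no more likely to vanish than the same function of iid copies of $x'$. This is immediate from Fourier inversion. It extends to bilinear functions by treating one argument at a time.

Put $\mu=\mu_0/(15\ell^2)$. Let $X,Y$ be random disjoint subsets of $[n]$, where each index independently goes to $X$ with probability $\mu$ and to $Y$ with probability $\mu$. Define
$$p(s)=\P\Big(\sum_{i\in X,\,j\in Y}a_{ij}x_iy_j=0\Big),\qquad\kappa(s)=1+\log\frac1{p(s)},$$
where the $x_i,y_j$ are iid copies of $\chi_s$, independent of $(X,Y)$.

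The variable that equals $\chi_\ell$ with probability $2\mu$, and $0$ otherwise, has characteristic function at least $1-8\mu_0\|\theta\|^2$. This is in turn at least the characteristic function of $\eta^{(\mu_0)}$. Apply the comparison principle to Lemma \ref{lem:decouple} and average over a uniformly random $U$. We get
\begin{equation}\label{eq:start}
\kappa(\ell)=O(B\log n).
\end{equation}
The next lemma increases the scale at a cost that is linear in the number of digits.

\begin{lemma}\label{lem:growth}
Let $\log n\le s\le s'\le N$ and $\log s'\le(\log s)^{3/2}$. Then
$$\frac{\kappa(s')}{\log s'}=O\Big(\frac{\kappa(s)}{\log s}\Big).$$
\end{lemma}

\begin{proof}
Put $s_1=s^{9/10}$, $M=\lceil s^{1/10}\rceil$ and $L=1+\lceil\log s'/\log M\rceil$. Then $L\le12\log s'/\log s\le12\sqrt{\log s}$, and so $60(2L)^{2L}\le s^{1/5}$. Let $f(u)=\sum_{l=0}^{L-1}\zeta_lu^l$ be a random polynomial whose coefficients are iid copies of $\chi_{s_1}$.

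{\bf Interpolation.} By \eqref{eq:gauss}, the characteristic function of $(f(1),\dots,f(2L))$ is at least
$$\exp\Big(-60s_1^2\sum_{l<L}\Big\|\sum_{u=1}^{2L}u^l\theta_u\Big\|^2\Big)\ge\exp\Big(-s^2\sum_{u=1}^{2L}\|\theta_u\|^2\Big)\ge\prod_{u=1}^{2L}\widehat\chi_s(\theta_u).$$
Take $2L$ independent samples of the form in the definition of $p(s)$, all with the same $(X,Y)$. By Jensen's inequality, they all vanish with probability at least $p(s)^{2L}$. Now let $f_1,\dots,f_n$ be iid copies of $f$. By the comparison principle, the polynomial
$$\sum_{i\in X,\,j\in Y}a_{ij}f_i(u)f_j(u)$$
vanishes at $u=1,\dots,2L$ with probability at least $p(s)^{2L}$. Its degree is less than $2L$, so in that case it also vanishes at $u=M$. Thus our form vanishes with probability at least $e^{-2L\kappa(s)}$ when its variables are iid copies of $f(M)$.

{\bf Replacing $f(M)$ by $\chi_{s'}$.} We claim the following for any $k\ge1$ and any family of at most $n$ vectors $v_i\in\Z^d$. If $\P(\sum_ix_iv_i=0)\ge e^{-k}$ for iid copies $x_i$ of $f(M)$, then $\P(\sum_ix_iv_i=0)\ge e^{-O(k)}$ for iid copies of $\chi_{s'}$.

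If $\|M^l\theta\|\le1/2M$ for all $l<L$, then $\|M^{L-1}\theta\|=M^{L-1}\|\theta\|\ge s'\|\theta\|$. Otherwise $s_1^2\|M^l\theta\|^2\ge s_1^2/4M^2\ge\log n$ for some $l<L$. In both cases,
$$0\le\widehat{f(M)}(\theta)\le\exp\big(-\min(s'^2\|\theta\|^2,\log n)\big).$$
By Fourier inversion, the set of $t\in\T^d$ with
$$\sum_i\min(s'^2\|t\cdot v_i\|^2,\log n)\le k+1$$
has measure at least $e^{-k-1}$. For such a point $t$, at most $(k+1)/\log n$ indices have $s'^2\|t\cdot v_i\|^2>\log n$. Record these indices, and the corresponding values $t\cdot v_i$ to within $1/s'$. There are at most $(1+n\lceil s'\rceil)^{(k+1)/\log n}=e^{O(k)}$ possible records. Two points $t,t'$ with the same record satisfy
$$\sum_is'^2\|(t-t')\cdot v_i\|^2\le5(k+1).$$
So this inequality holds for a set of differences $t-t'$ of measure $e^{-O(k)}$. The claim follows from the lower bound in \eqref{eq:gauss} and Fourier inversion.

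Finally, suppose that the bilinear form vanishes with probability at least $e^{-k}$. Then, with probability at least $e^{-k-1}$ over $X,Y$ and the variables $y_j$, the conditional probability of vanishing is at least $e^{-k-1}$. We may therefore apply the claim to the $x_i$, and then in the same way to the $y_j$. This gives $\kappa(s')=O(L\kappa(s))$.
\end{proof}

Starting from $s=\ell$, we reach $N$ after $O(1+\log\Lambda)$ applications of the lemma. Together with \eqref{eq:start}, this shows that for a constant $C_0\ge1$,
\begin{equation}\label{eq:K}
p(N)\ge e^{-K},\qquad\text{where }K:=C_0\Lambda^{C_0}\ep^{-1}B\log n.
\end{equation}
Since $\ep^{-1}\le\log n$ and $1\le\Lambda\le\log\log n$, we have
\begin{equation}\label{eq:Ksize}
\log n\le K\le B\log^{5/2}n\le n/\log n.
\end{equation}

\section{An inverse problem for matrices modulo one}

For $t\in\T^d$, let $tA$ be the matrix $(t\cdot a_{ij})$ with entries in $\T$. Our goal is to find a large set of $t$ for which these matrices, with suitable diagonals, have a common approximate kernel. Errors will be measured by
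$$\delta_u:=n^u/N.$$

Let $\Theta$ be a matrix over $\T$ with at most $n$ rows and at most $n$ columns. We call $\Theta$ \emph{$(k,\delta)$-simple} if the box $[-n^7,n^7]^V$, where $V$ is the set of columns, has a partition $\CP$ into at most $e^k$ classes such that $\|\Theta z\|_\infty\le\delta$ for all $z\in S(\CP)$. The following facts are immediate.
\begin{itemize}
\item Both parameters add when simple matrices are added or subtracted.
\item Simplicity is kept when we pass to a submatrix or add zero rows and columns.
\item Moving each entry by at most $\delta'$ increases $\delta$ by at most $2n^8\delta'$.
\item A matrix with at most $m$ rows, or at most $m$ columns, is $(O(m\log n),\delta_0)$-simple.
\end{itemize}
We also put $\bias(\Theta)=\E e(x^T\Theta y)$, where the coordinates of $x$ and $y$ are iid copies of $\chi_N$. Thus $\bias(\Theta)=\E_y\prod_i\widehat\chi_N((\Theta y)_i)>0$.

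\subsection{One matrix}

\begin{lemma}\label{lem:one}
Let $\Theta\in\T^{n\times n}$ and $1\le k\le n/20$, and suppose that $\E_{X,Y}\bias(\Theta_{X\times Y})\ge e^{1-k}$. Then there are a $(k+2,\delta_2)$-simple matrix $\widetilde\Theta$ and a set $E\subset[n]$ of size $O(k\ell^4\log n)$ such that $\|\Theta_{ij}-\widetilde\Theta_{ij}\|\le\delta_2$ for all distinct $i,j\notin E$.
\end{lemma}

\begin{proof}
Call $(X,Y)$ good if $\bias(\Theta_{X\times Y})\ge e^{-k}$. This happens with probability at least $e^{-k}$.

{\bf Cores of a good block.} Fix a good pair, and let $\mathcal E=\{y\in\Z^Y:\|\Theta_{X\times Y}y\|_\infty\le\delta_1/4\}$. By \eqref{eq:gauss}, $\P(y\in\mathcal E)\ge e^{-k-1}$. By \eqref{eq:shift}, each translate $\mathcal E+z$ with $z\in[-n^8,n^8]^Y$ has probability at least $e^{-k-2}$. The translates by $z$ and $z'$ are disjoint if $\|\Theta_{X\times Y}(z-z')\|_\infty>\delta_1/2$. Taking a maximal family of points separated in this way, we obtain a partition $\CP$ of $[-n^8,n^8]^Y$ such that
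\begin{equation}\label{eq:block}
|\CP|\le e^{k+2}\quad\text{and}\quad\|\Theta_{X\times Y}z\|_\infty\le\delta_1\ \text{ for all }z\in S(\CP).
\end{equation}
The same argument applies to the transpose. Lemma \ref{lem:core} now gives cores $D\subset X$ and $D'\subset Y$, each of size at most $6k$.

{\bf A matrix determined by the cores.} Let $D,D'$ be any disjoint subsets of $[n]$ of size at most $6k$. For $i\notin D\cup D'$, choose $\Bp_i\in\{0,\pm1\}^D$ and $\Bp'_i\in\{0,\pm1\}^{D'}$ to minimize, respectively,
$$\max_{c\in D'}\|(e_i-\Bp_i)^T\Theta e_c\|\qquad\text{and}\qquad\max_{c\in D}\|e_c^T\Theta(e_i-\Bp'_i)\|,$$
breaking ties by a fixed rule. For $i\in D\cup D'$ put $\Bp_i=\Bp'_i=0$. Define $\widetilde\Theta_{ij}=\Bp_i^T\Theta\Bp'_j$. An ordered pair of distinct indices $i,j\notin D\cup D'$ \emph{fails} for $(D,D')$ if $\|\Theta_{ij}-\widetilde\Theta_{ij}\|>\delta_2$.

Suppose that $D,D'$ are the cores of a good pair $(X,Y)$. Then $\widetilde\Theta$ is $(k+2,\delta_2)$-simple. Indeed, classify $y\in[-n^7,n^7]^n$ by the class of $\sum_jy_j\Bp'_j$ in \eqref{eq:block}.

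Moreover, no pair in $X\times Y$ fails. To see this, let $i\in X\setminus D$ and $j\in Y\setminus D'$. By the core property, both minima above, for $i$ and for $j$ respectively, are at most $\delta_1$. Also, some $\Bp\in\{0,\pm1\}^{D'}$ satisfies $\|e_c^T\Theta(e_j-\Bp)\|\le\delta_1$ for all $c\in X$. In the sequence
$$e_i^T\Theta e_j,\quad e_i^T\Theta\Bp,\quad\Bp_i^T\Theta\Bp,\quad\Bp_i^T\Theta e_j,\quad\Bp_i^T\Theta\Bp'_j,$$
consecutive terms therefore differ by at most $\delta_1$, $|D'|\delta_1$, $|D|\delta_1$ and $|D|\delta_1$. The total is at most $\delta_2$.

{\bf A union bound.} Put $m_0=\lceil20k\mu^{-2}\log n\rceil$. Call $(D,D')$ poor if it has $m_0$ disjoint failing pairs. For a fixed poor $(D,D')$, the probability that $X\times Y$ contains no failing pair is at most $(1-\mu^2)^{m_0}\le n^{-20k}$. There are at most $(n+1)^{12k}$ choices of $(D,D')$, and $(n+1)^{12k}n^{-20k}<e^{-k}$. So some good pair has cores that are not poor. Use these cores, and let $E$ consist of $D$, $D'$ and the indices in a maximal family of disjoint failing pairs.
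\end{proof}

\subsection{A Bohr set of simple matrices}
Put $\sigma_0=1/(nN)$ and $\sigma_1=\sigma_0/n^2$.

\begin{lemma}\label{lem:bohr}
There is a family $v$ of vectors in $\Z^d$ whose Bohr sets $T(\sigma)=T_v(\sigma)$ have the following properties.
\begin{enumerate}
\item[(a)] $|T(\sigma)|\ge e^{-O(K)}$ for all $\sigma\ge N^{-2}$.
\item[(b)] For every $t\in T(\sigma_0)$ there are an $(O(K),\delta_3)$-simple matrix $\Theta_t$ and a set $E_t$ of size $O(K\ell^4\log n)$ such that $\|t\cdot a_{ij}-(\Theta_t)_{ij}\|\le\delta_3$ for all distinct $i,j\notin E_t$. The map $t\mapsto(\Theta_t,E_t)$ is measurable.
\end{enumerate}
\end{lemma}

\begin{proof}
Sample $X,Y$ and iid copies $y_j$ of $\chi_N$. Put $v_i=\sum_{j\in Y}a_{ij}y_j$ for $i\in X$, and $F_v(t)=\prod_{i\in X}\widehat\chi_N(t\cdot v_i)$. Then
$$\phi(t):=\E_vF_v(t)=\E_{X,Y}\bias((tA)_{X\times Y}),\qquad\int_{\T^d}\phi=p(N)\ge e^{-K}.$$
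Call $v$ rich if $\int F_v\ge e^{-K-1}$. This happens with probability at least $e^{-K-1}$. Note that $\int F_v=\P(\sum_ix_iv_i=0)$, where the $x_i$ are iid copies of $\chi_N$. So for rich $v$, by \eqref{eq:shift}, the sum $\sum_ix_iv_i$ takes each value $\sum_iz_iv_i$, $z\in[0,n^3]^X$, with probability at least $e^{-K-2}$. There are thus at most $e^{K+2}$ such values. Corollary \ref{cor:gap}(b) gives $|T_v(\sigma)|\ge e^{-C_1K}$ for $\sigma\ge N^{-2}$, with an absolute constant $C_1$.

Let $\mathcal B=\{t:\phi(t)<e^{-(C_1+1)K-4}\}$. Since $\E_v\int_{\mathcal B}F_v\le e^{-(C_1+1)K-4}$, some rich $v$ has $\int_{\mathcal B}F_v\le e^{-C_1K-3}$. Fix this $v$. By \eqref{eq:gauss}, $F_v\ge1/2$ on $T(2\sigma_0)$, and hence
$$|\mathcal B\cap T(2\sigma_0)|\le2e^{-C_1K-3}<|T(\sigma_0)|/2.$$
So for every $t\in T(\sigma_0)$ there is $t'\in T(\sigma_0)$ with $t',t+t'\notin\mathcal B$. Apply Lemma \ref{lem:one} to $(t+t')A$ and to $t'A$, with $k=(C_1+1)K+5$, and subtract. This gives (b) with $2\delta_2$ in place of $\delta_3$. The same matrix and set then work, with $\delta_3$, in a neighbourhood of $t$. By compactness we can make a measurable choice that takes finitely many values.
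\end{proof}

\subsection{A common exceptional set and an additive diagonal}

\begin{lemma}\label{lem:correct}
There are a set $I_1\subset[n]$ that misses $O(K\ell^8\log^3n)$ indices, and symmetric matrices $\Psi(h)\in\T^{I_1\times I_1}$ for $h\in T(\sigma_1)$, such that:
\begin{enumerate}
\item[(a)] $\Psi(h)_{ij}=h\cdot a_{ij}$ for $i\ne j$;
\item[(b)] if $h,h',h+h'\in T(\sigma_1)$, then the entries of the diagonal matrix $\Psi(h+h')-\Psi(h)-\Psi(h')$ have norm at most $\delta_6$;
\item[(c)] each $\Psi(h)$ is $(O(K),\delta_{14})$-simple.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bohr}(a), \eqref{eq:Ksize} and the pigeonhole principle, there is $\sigma\in[\sigma_0/8,\sigma_0/4]$ such that the sets $T=T(\sigma)$ and $T^+=T(\sigma+\sigma_1)$ satisfy $|T^+|\le1.1|T|$.

{\bf The set $I_1$.} For $\omega=(t,t',s)\in(T^+)^3$, put $s'=s+t'-t\in T(\sigma_0)$ and
$$\Delta(\omega)=\Theta_t-\Theta_{t'}+\Theta_{s'}-\Theta_s.$$
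This matrix is $(O(K),4\delta_3)$-simple. Outside the indices in $E_t\cup E_{t'}\cup E_{s'}\cup E_s$, its off-diagonal entries have norm at most $4\delta_3$. Let $R$ be the set of indices $i$ outside this union with $\|\Delta(\omega)_{ii}\|>\delta_5$. Distinct $y,y'\in\{0,1\}^R$ satisfy
$$\|\Delta(\omega)(y-y')\|_\infty>\delta_5-4n\delta_3>4\delta_3,$$
so $|R|=O(K)$. Let $E(\omega)=R\cup E_t\cup E_{t'}\cup E_{s'}\cup E_s$. Then $|E(\omega)|\le m:=C_2K\ell^4\log n$ for a constant $C_2\ge1$.

Let $\tau_i=\P(i\in E(\omega))$ for uniform $\omega\in(T^+)^3$, so that $\sum_i\tau_i\le m$. Put
$$\tau=\frac K{m\log n},\qquad I_1=\{i:\tau_i\le\tau\}.$$
Then $I_1$ misses at most $m/\tau=O(K\ell^8\log^3n)$ indices, and $\tau\le1/100$.

{\bf The diagonal.} Fix $h\in T(\sigma_1)$ and $i\in I_1$, and write $\partial_h(t)=\Theta_{t+h}-\Theta_t$. Let $t,t',s$ be independent and uniform on $T$. Both $(t,t',s)$ and $(t+h,t'+h,s)$ have density at most $1.1^3<1.5$ with respect to the uniform measure on $(T^+)^3$. Moreover,
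$$\partial_h(t)-\partial_h(t')=\Delta(t+h,t'+h,s)-\Delta(t,t',s).$$
So the $(i,i)$ entry of this difference has norm greater than $2\delta_5$ with probability at most $3\tau_i$. By fixing $t'$ suitably, we obtain a value $\Psi(h)_{ii}$ with
\begin{equation}\label{eq:majority}
\P_{t\in T}\big(\|\partial_h(t)_{ii}-\Psi(h)_{ii}\|>2\delta_5\big)\le3\tau_i.
\end{equation}
Together with (a), this defines $\Psi(h)$.

For (b), use the identity $\partial_{h+h'}(t)=\partial_h(t+h')+\partial_{h'}(t)$. For uniform $t\in T$, we have $t+h'\notin T$ with probability at most $0.1$. Since $0.1+9\tau<1$, \eqref{eq:majority} shows that for some $t$ the $(i,i)$ entries of all three terms are within $2\delta_5$ of those of $\Psi(h+h')$, $\Psi(h)$ and $\Psi(h')$. This proves (b).

{\bf Simplicity.} Fix $h$. For $t\in T$, let $R(t)$ be the set of $i\in I_1$ that lie in $E_t\cup E_{t+h}$ or for which the event in \eqref{eq:majority} occurs. Then $\P(i\in R(t))\le(1.1+1.1+3)\tau_i\le6\tau_i$. Outside the rows and columns in $R(t)$, the entries of $\Psi(h)$ are within $2\delta_5$ of those of $\partial_h(t)$.

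Take three independent points $t_1,t_2,t_3\in T$, and let $V_0$ be the set of indices in at least two of the sets $R(t_c)$. The expected size of $V_0$ is at most $108\sum_{i\in I_1}\tau_i^2\le108K/\log n$. Fix points for which this bound holds. Split $I_1\setminus V_0$ into $V_1,V_2,V_3$ so that $V_a$ avoids $R(t_c)$ whenever $c\ne a$.

On a block $V_a\times V_b$ with $a,b\ge1$, the matrix $\Psi(h)$ is within $2\delta_5$ of $\partial_h(t_c)$ for any $c\notin\{a,b\}$. So each of these nine blocks is $(O(K),5\delta_{13})$-simple. The remaining entries form one matrix with $|V_0|$ rows and one with $|V_0|$ columns, and both are $(O(K),\delta_0)$-simple. Adding the eleven pieces gives (c).
\end{proof}

\subsection{A common kernel}

\begin{lemma}\label{lem:kernel}
There are a set $H\subset T(\sigma_1)$ of measure $e^{-O(K)}$ and a partition $\CP$ of $[0,n^3]^{I_1}$ into $e^{O(K)}$ classes such that
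$$\|x^T\Psi(h)y\|\le\delta_{25}\qquad\text{for all }h\in H\text{ and }x,y\in S(\CP).$$
\end{lemma}

\begin{proof}
For $S\subset\Z^{I_1}$ and $w\in\T^{I_1}$, put $\|w\|_S=\max_{x\in S}\|x\cdot w\|$. Let $\CN(\Theta;S,L,\gamma)$ be the largest size of a subset of $LS$ whose distinct elements $y,y'$ satisfy $\|\Theta(y-y')\|_S>\gamma$. By maximality, the points of $LS$ can be given at most $\CN(\Theta;S,L,\gamma)$ \emph{labels} in such a way that $\|\Theta(y-y')\|_S\le2\gamma$ whenever $y$ and $y'$ have the same label.

Put $J=\lceil3\log n\rceil$, so that $2^J\le n^3$, $3^J\le n^4$ and $9^J\le n^7$. For $0\le j\le J$, let
$$H_j=T(2^{-j}\sigma_1),\qquad L_j=3^{J-j},\qquad\gamma_j=9^j\delta_{18}.$$
We construct successively finer partitions $\CP_j$ of $[0,n^3]^{I_1}$, starting from the partition $\CP_0$ with one class. Write $S_j=S(\CP_j)$ and
$$k_j=\max_{h\in H_j}\log\CN(\Psi(h);S_j,L_j,\gamma_j).$$
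Since $L_0S_0\subset[-n^7,n^7]^{I_1}$ and $\|w\|_{S_0}\le n^4\|w\|_\infty$, Lemma \ref{lem:correct}(c) gives $k_0=O(K)$. We will arrange that
\begin{equation}\label{eq:decrement}
|\CP_{j+1}|\le e^{2k_j}|\CP_j|,\qquad k_{j+1}\le\tfrac23k_j.
\end{equation}
Then $|\CP_J|\le e^{6k_0}$ and $k_J\le n^{-1.2}k_0<\log2$. The latter means that $\CN(\Psi(h);S_J,1,\gamma_J)=1$ for all $h\in H_J$. As $0\in S_J$ and $2^{-J}\sigma_1\ge N^{-2}$, the lemma follows with $H=H_J$ and $\CP=\CP_J$.

{\bf Refining the partition.} Write $S=S_j$, $L=L_{j+1}$ and $\gamma=\gamma_j$, so that $L_j=3L$. Choose $h_0\in H_{j+1}$ to maximize $\CN(\Psi(h_0);S,L,9\gamma)$, call the maximum $e^\alpha$, and put $\Psi_0=\Psi(h_0)$.

Label $3LS$ with at most $e^{k_j}$ labels for $\Psi_0$. In each class of $\CP_j$ fix a point $y_0$, and split the class according to the labels of $y-y_0$ and of $3L(y-y_0)$. This defines $\CP_{j+1}$ and gives the first half of \eqref{eq:decrement}. Put $S'=S_{j+1}\subset S$.

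For $z\in S'$, both $\|\Psi_0z\|_S$ and $\|3L\Psi_0z\|_S$ are at most $2\gamma$. As $6L\gamma<1/2$, this forces $\|\Psi_0z\|_S\le2\gamma/3L$. Since $\Psi_0$ is symmetric,
\begin{equation}\label{eq:null}
\|x^T\Psi_0z\|\le\frac{2\gamma}{3L}\quad\text{whenever one of $x,z$ lies in $S'$ and the other in $S$.}
\end{equation}

{\bf The decrement.} Let $h\in H_{j+1}$, and put $\Psi_1=\Psi(h)$ and $\Psi_2=\Psi(h+h_0)$. Note that $h+h_0\in H_j$. By Lemma \ref{lem:correct}(b),
\begin{equation}\label{eq:additive}
\|(\Psi_2-\Psi_0-\Psi_1)z\|_S\le2n^{11}\delta_6\le\gamma\qquad\text{for }z\in6LS.
\end{equation}
Let $P\subset LS$ realize $\CN(\Psi_0;S,L,9\gamma)$, and let $P'\subset LS'$ realize $\CN(\Psi_1;S',L,9\gamma)$. Label $3LS$ with at most $e^{k_j}$ labels for $\Psi_1$, and likewise for $\Psi_2$. Send each triple $(y_1,y_2,y_3)\in P\times P'\times P'$ to the $\Psi_1$-label of $y_1+y_2$ together with the $\Psi_2$-label of $y_1+y_2+y_3$. We claim that this map is injective.

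Let $(z_1,z_2,z_3)$ be the difference of two triples with the same image. Then $z_1\in2LS$ and $z_2,z_3\in2LS'$, and
$$\|\Psi_1(z_1+z_2)\|_S\le2\gamma,\qquad\|\Psi_2(z_1+z_2+z_3)\|_S\le2\gamma.$$
Subtracting and using \eqref{eq:additive}, we get
\begin{equation}\label{eq:key}
\|\Psi_0(z_1+z_2+z_3)+\Psi_1z_3\|_S\le5\gamma.
\end{equation}
By \eqref{eq:null}, $\|\Psi_0(z_1+z_2+z_3)\|_{S'}\le4\gamma$. So $\|\Psi_1z_3\|_{S'}\le9\gamma$, and $z_3=0$ by the choice of $P'$. Next, \eqref{eq:null} gives $\|\Psi_0z_2\|_S\le4\gamma/3$. So \eqref{eq:key} yields $\|\Psi_0z_1\|_S\le9\gamma$, and $z_1=0$ by the choice of $P$. Finally $\|\Psi_1z_2\|_{S'}\le2\gamma$, so $z_2=0$. This proves the claim.

Thus $|P||P'|^2\le e^{2k_j}$. Maximizing over $h$ gives $\alpha+2k_{j+1}\le2k_j$. We also have $k_{j+1}\le\alpha$, because $S'\subset S$. This proves the second half of \eqref{eq:decrement}.
\end{proof}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:all}}

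\begin{proof}[Proof of Theorem \ref{thm:main}]
For given $I$ and $r$, the $r$-structured arrays form a finite union of linear subspaces. So the case $\beta=0$ follows by letting $\beta\to0$. By scaling we may then assume $\beta=1$. We may also assume $Bn^\ep<n$, since otherwise $I=\emptyset$ will do. The results of Sections 3 and 4 now apply. It suffices to show that the integer matrix $A$ of Lemma \ref{lem:decouple} is $(O(K/\log n),0)$-structured outside $Bn^\ep$ indices. Indeed, by \eqref{eq:K},
$$K/\log n=C_0\Lambda^{C_0}B/\ep,$$
where $\Lambda=O(1)$ if $\ep\ge(\log n)^{-0.99}$, and $\Lambda\le\log\log n$ in general.

Take $I_1$, $H$ and $\CP$ from Lemmas \ref{lem:correct} and \ref{lem:kernel}, and put $S=S(\CP)$.

{\bf Kernel vectors with disjoint supports.} By Lemma \ref{lem:core}, there are a core $D$ for $I_1$ and a core $D'$ for $I_1\setminus D$, both of size $O(K)$. Put $I=I_1\setminus(D\cup D')$. By \eqref{eq:Ksize} and $\ell\ge\log n$,
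$$n-|I|=O(K\ell^8\log^3n)\le B\ell^{14}=Bn^\ep.$$
Apply Lemma \ref{lem:cover}, with $m=n$, to the restriction of $\CP$ to $[0,n^3]^I$. We obtain an integer $q\ge1$, integers $|k_{is}|\le7n^4$, and $O(K/\log n)$ vectors in $[0,n]^I$. By the core property, the $s$-th of these vectors differs by an element of $n^2S$ from some $u_s\in\Z^D$, and also from some $u'_s\in\Z^{D'}$. Hence, for every $i\in I$, the vectors
$$w_i=qe_i-\sum_sk_{is}u_s,\qquad w'_i=qe_i-\sum_sk_{is}u'_s$$
belong to $(7n^3+7n^7)S\subset n^8S$.

{\bf The algebraic part.} For distinct $i,j\in I$, put
$$c_{ij}=w_i^TAw'_j+w_j^TAw'_i\in\Z^d.$$
Expanding and using the symmetry of $A$, we find
\begin{equation}\label{eq:expand}
2q^2a_{ij}=c_{ij}+\sum_s(k_{is}b_{sj}+k_{js}b_{si}),
\end{equation}
where $b_{sj}=q\,e_j^TA(u_s+u'_s)-\sum_{s'}k_{js'}\,u_s^TAu'_{s'}$.

{\bf The additive part.} For $i\ne j$, the vectors $w_i$ and $w'_j$ have disjoint supports, so the diagonal of $\Psi(h)$ does not contribute to $w_i^T\Psi(h)w'_j$. Lemmas \ref{lem:correct}(a) and \ref{lem:kernel} therefore give
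$$\|h\cdot c_{ij}\|\le2n^{16}\delta_{25}\qquad\text{for all }h\in H.$$
So every sum $c=\sum_{i<j}y_{ij}c_{ij}$ with integers $0\le y_{ij}\le n^6$ satisfies $\|h\cdot c\|\le\delta_{50}\le1/6$ on $H$. It follows that $|\int_He(h\cdot c)\,dh|\ge|H|/2$. By Parseval's identity, at most $4/|H|=e^{O(K)}$ vectors $c\in\Z^d$ have this property.

Corollary \ref{cor:gap}(a), with $m=n^2$, now gives $O(K/\log n)$ vectors $g_s$ and an integer $q'\ge1$ such that
$$q'c_{ij}=\sum_sz_{ijs}g_s,\qquad z_{ijs}=z_{jis}\in\Z,\quad|z_{ijs}|\le7n^8.$$
Substitute this into \eqref{eq:expand}, and absorb the denominators $2q^2$ and $q'$ into the vectors $g_s$ and $b_{sj}$. Finally, expand the integers $z_{ijs}$ and $k_{is}$ in base $n$. This multiplies the number of terms by at most $9$ and produces a representation \eqref{eq:structure} with $r=O(K/\log n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
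Apply Theorem \ref{thm:main} with $B=\log(n/\rho)/\log n$ and $n^\ep=\log^{14}n$. Set all the data in \eqref{eq:structure} to zero at indices outside $I$. For each $u\notin I$, add one algebraic term. In it, let $k_{iu}=1$ if $i=u$ and $k_{iu}=0$ otherwise, and let $b_{uj}=a_{uj}$ for $j\in I$ and $b_{uj}=a_{uj}/2$ for $j\notin I$. The new terms reproduce exactly every off-diagonal entry with an index outside $I$, and they vanish on $I\times I$. The total number of terms is at most
$$CB\log n\,(\log\log n)^C+B\log^{14}n\le2B\log^{14}n.\qedhere$$
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:decouple}}\label{app}

Write $\rho=\rho_{1,\xi}(A)$, and fix $U$. We start with the decoupling step of \cite{CTV}. Resample the variables indexed by $U$, and independently those indexed by its complement. Two applications of the Cauchy-Schwarz inequality show that, if the quadratic polynomial lies in a given unit ball with probability $p$, then all four resulting values lie in that ball with probability at least $p^4$. Their alternating sum is $2\sum_{i\in U,j\notin U}a_{ij}\zeta_i\zeta_j$, where the $\zeta_i$ are iid copies of $\zeta=\xi-\xi'$. With $G(w)=\exp(-\pi\|w\|_2^2)$, it follows that
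\begin{equation}\label{eq:A1}
\E\,G\Big(\sum_{i\in U,\,j\notin U}a_{ij}\zeta_i\zeta_j\Big)\ge e^{-4\pi}\rho^4.
\end{equation}

Next we change the distribution. Let $\lambda$ have the law of $|\zeta|$ conditioned on $|\zeta|\ge c_1$. Then
$$0\le\widehat\zeta(\theta)\le\exp\big(-c_2\,\E_\lambda(1-\cos2\pi\lambda\theta)\big).$$
By Jensen's inequality and the bound $e^{-u}\le1-u/4$ on $[0,2]$, we have for all real $\theta_i$
$$\prod_i\widehat\zeta(\theta_i)\le\E_\lambda\prod_i\big(1-\mu_0(1-\cos2\pi\lambda\theta_i)\big).$$
The factors on the right are values of the characteristic function of $\eta^{(\mu_0)}$. Let the $\eta_i$ be iid copies of $\eta^{(\mu_0)}$. Since $G$ is its own Fourier transform, for any vectors $v_i\in\R^d$ we get
$$\E\,G\Big(\sum_i\zeta_iv_i\Big)\le\E\,G\Big(\lambda\sum_i\eta_iv_i\Big)\le\E\,G\Big(c_1\sum_i\eta_iv_i\Big).$$
Apply this to each of the two groups of variables in \eqref{eq:A1}. We obtain $\E\,G(c_1^2W)\ge e^{-4\pi}\rho^4$, where $W=\sum_{i\in U,j\notin U}a_{ij}\eta_i\eta_j$.

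Finally, put $\gamma=1/(\sqrt d\,n^2)$, and let $a'_{ij}=a'_{ji}$ be a point of $\Z^d$ nearest to $a_{ij}/\gamma$. Then $\|a_{ij}-\gamma a'_{ij}\|_2\le n^{-2}$. The variable $Z=\sum_{i\in U,j\notin U}a'_{ij}\eta_i\eta_j$ satisfies $\|W-\gamma Z\|_2\le1$. Its characteristic function is nonnegative, as one sees by conditioning on the variables outside $U$. Hence $\P(Z=z)\le\P(Z=0)$ for all $z$, and
$$e^{-4\pi}\rho^4\le\P(Z=0)\sum_{z\in\Z^d}\ \sup_{\|w-\gamma z\|_2\le1}G(c_1^2w)=O(n^{2d})\,\P(Z=0).$$
As $\rho\ge n^{-B}$ and $B\ge1$, this gives $\P(Z=0)\ge n^{-O(B)}$. \qed

\begin{thebibliography}{99}

\bibitem{AKZ} K. Adiprasito, D. Kazhdan and T. Ziegler, \emph{On the Schmidt and analytic ranks for trilinear forms}, arXiv:2102.03659.

\bibitem{BLR} M. Blum, M. Luby and R. Rubinfeld, \emph{Self-testing/correcting with applications to numerical problems}, J. Comput. System Sci. 47 (1993), 549--595.

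\bibitem{CY} Q. Chen and K. Ye, \emph{Stability of ranks under field extensions}, arXiv:2409.04034.

\bibitem{CM} A. Cohen and G. Moshkovitz, \emph{Structure vs.\ randomness for bilinear maps}, Discrete Anal. 2022:12.

\bibitem{C} K. Costello, \emph{Bilinear and quadratic variants on the Littlewood-Offord problem}, Israel J. Math. 194 (2013), 359--394.

\bibitem{CTV} K. Costello, T. Tao and V. Vu, \emph{Random symmetric matrices are almost surely nonsingular}, Duke Math. J. 135 (2006), 395--413.

\bibitem{E} P. Erd\H{o}s, \emph{On a lemma of Littlewood and Offord}, Bull. Amer. Math. Soc. 51 (1945), 898--902.

\bibitem{GK} W. T. Gowers and T. Karam, \emph{Equidistribution of high-rank polynomials with variables restricted to subsets of $\mathbf F_p$}, arXiv:2209.04932.

\bibitem{G} A. Grebennikov, \emph{Optimal bound for the polynomial Littlewood-Offord problem}, arXiv:2610.08708.

\bibitem{H} G. Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. 8 (1977), 197--211.

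\bibitem{HS} E. Haramaty and A. Shpilka, \emph{On the structure of cubic and quartic polynomials}, Proc. STOC 2010, 331--340.

\bibitem{JKSW} Z. Jin, M. Kwan, L. Sauermann and Y. Wang, \emph{Algebraic aspects of the polynomial Littlewood-Offord problem}, arXiv:2505.23335.

\bibitem{KS1} M. Kwan and L. Sauermann, \emph{An algebraic inverse theorem for the quadratic Littlewood-Offord problem, and an application to Ramsey graphs}, Discrete Anal. 2020:12.

\bibitem{KS2} M. Kwan and L. Sauermann, \emph{Resolution of the quadratic Littlewood-Offord problem}, arXiv:2312.13826.

\bibitem{La} A. Lampert, \emph{Slice rank and analytic rank for trilinear forms}, Discrete Anal. 2025:25.

\bibitem{LO} J. E. Littlewood and A. C. Offord, \emph{On the number of real roots of a random algebraic equation III}, Mat. Sbornik 12 (1943), 277--286.

\bibitem{MZ1} G. Moshkovitz and D. G. Zhu, \emph{Quasi-linear relation between partition and analytic rank}, arXiv:2211.05780.

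\bibitem{MZ2} G. Moshkovitz and D. G. Zhu, \emph{Uniform stability of ranks}, arXiv:2411.03412.

\bibitem{Ng1} H. H. Nguyen, \emph{Inverse Littlewood-Offord problems and the singularity of random symmetric matrices}, Duke Math. J. 161 (2012), 545--586.

\bibitem{Ng2} H. H. Nguyen, \emph{A continuous variant of the inverse Littlewood-Offord problem for quadratic forms}, Contrib. Discrete Math. 7 (2012), no. 2, 1--17; arXiv:1105.5733.

\bibitem{NO} H. H. Nguyen and S. O'Rourke, \emph{On the concentration of random multilinear forms and the universality of random block matrices}, arXiv:1309.4815.

\bibitem{NgV} H. H. Nguyen and V. Vu, \emph{Optimal inverse Littlewood-Offord theorems}, Adv. Math. 226 (2011), 5298--5319.

\bibitem{NgVs} H. H. Nguyen and V. Vu, \emph{Small ball probability, inverse theorems, and applications}, in Erd\H{o}s Centennial, Springer, 2013; arXiv:1301.0019.

\bibitem{RS} J. Rosi\'nski and G. Samorodnitsky, \emph{Symmetrization and concentration inequalities for multilinear forms with applications to zero-one laws for L\'evy chaos}, Ann. Probab. 24 (1996), 422--437.

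\bibitem{TV} T. Tao and V. Vu, \emph{Inverse Littlewood-Offord theorems and the condition number of random discrete matrices}, Ann. of Math. 169 (2009), 595--632.

\bibitem{To} A. L. Toom, \emph{The complexity of a scheme of functional elements realizing the multiplication of integers}, Dokl. Akad. Nauk SSSR 150 (1963), 496--498.

\end{thebibliography}

\end{document}
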